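\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Welec}{\mathbb{W}^{\mathrm{elec}}}
\newcommand{\Wint}{\mathbb{W}^{\mathrm{int}}}
\newcommand{\Fb}{\mathcal{F}_\beta}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ent}{\mathsf{ent}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\cds}{c_{d,s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
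\newcommand{\Bin}{\mathbf{B}}

\title{Electric and intrinsic energies of point processes:\\ exact comparison, and the full range of Riesz exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the renormalized (``electric'') energy of an arbitrary stationary point process from its two-point function, and we compare it exactly with Lebl\'e's intrinsic energy. For Riesz exponents $s>d-2$, Lebl\'e proved that the first is the lower semi-continuous regularization of the second. For the Coulomb exponent $s=d-2$ he proved one inequality. We show that for $s>d-2$ the two energies are equal. In the Coulomb case they differ by an explicit boundary term, which vanishes in balls, and is positive in cubes exactly when the spectral measure charges a coordinate axis. The regularization theorem nevertheless holds in the Coulomb case, and it extends to every $0\le s<d$, with recovery sequences whose truncated two-point function has compact support. As an application we obtain the thermodynamic limit and a process-level large deviation principle for jellium for all $0\le s<d$, including $s<d-2$.
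\end{abstract}

\section{Introduction}
\subsection{General setting}

\paragraph{Riesz interactions with a background.}
Throughout, $d\ge1$, $0\le s<d$, $\alpha:=d-s$, and
\[
g(x):=|x|^{-s}\quad\text{if }s>0,\qquad g(x):=-\log|x|\quad\text{if }s=0 .
\]
The Coulomb case is $s=d-2$. A point configuration $\C$ in $\R^d$, together with a uniform background, carries the charge $\nu:=\C-dx$. Its energy in a bounded set $\Lambda$ is
\[
H_\Lambda(\C):=\iint^{\ne}_{\Lambda^2}g(x-x')\,\nu(dx)\,\nu(dx').
\]
The sign $\neq$ removes the interaction of each particle with itself, so a multiple point has infinite energy. We write $\PP_1$ for the set of laws of stationary point processes of intensity $1$, and we put $\square:=(-\frac12,\frac12)^d$ and $C_R:=R\square$.

\paragraph{Two energies in infinite volume.}
For $s\ge d-2$, the renormalized energy of Sandier--Serfaty \cite{SS}, Rougerie--Serfaty \cite{RS} and Petrache--Serfaty \cite{PS} assigns to $P\in\PP_1$ a number $\Welec(P)$. It is defined by an infimum over electric fields, recalled in Section~\ref{sec:elec}. Together with the specific relative entropy $\ent(P)$, it governs the microscopic behavior of Coulomb and Riesz gases \cite{LS}.

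Building on Borodin--Serfaty \cite{BS}, Lebl\'e \cite{Leb} introduced the more explicit quantities
\[
\Wint(P):=\liminf_{R\to\infty}\frac{\E[H_{C_R}]}{R^d},\qquad
\D(P):=\limsup_{R\to\infty}\frac{\E[\nu(C_R)^2]}{R^d}\log R .
\]
His intrinsic energy is $\Wint$ when $s>0$. When $s=0$ it is $\Wint+C^{\log}\D$, with a constant $C^{\log}$ left unspecified. We read this sum as $+\infty$ if $\D=+\infty$.

\paragraph{Earlier work.}
The main theorem of \cite{Leb} has two parts. For $s>d-2$, $\Welec$ is the lower semi-continuous regularization of the intrinsic energy, and the same holds for the free energies. For $s=d-2$, $\Welec$ is at most the intrinsic energy. The comparison has since been used in \cite{BL,CL}.

In the planar Coulomb case, Sodin--Wennman--Yakir \cite{SWY} found the spectral condition under which a stationary electric field exists. Huesmann--Lebl\'e \cite{HL} deduced a criterion for the regularized energy to be finite. These results do not give its value.

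For lattices it is known that boundary charges can shift the Coulomb energy by an amount proportional to the volume \cite{BBS}, \cite[App.~B]{LL}. The shift does not affect the minimal energy \cite{CP,LLS19,Lau}.

\subsection{Main results}

\paragraph{An explicit energy.}
Let $G_\ell(x):=e^{-\pi|x|^2/\ell^2}$. For $s>0$, let $w>0$ be the constant such that $g=w\int_0^\infty G_\ell\,\ell^{-s-1}d\ell$. For $s=0$, let $w:=1$. Ewald's splitting of $g$ at scale $b>0$ is
\[
f^b:=w\int_0^bG_\ell\,\ell^{-s-1}d\ell,\qquad g^b:=g-f^b .
\]
The function $g^b$ is smooth. If $\rho_2$ is the two-point correlation measure of $P$, we set
\begin{equation}\label{defW}
\Phi_b(P):=\int f^b\,(d\rho_2-dx)-g^b(0),\qquad \W(P):=\lim_{b\to\infty}\Phi_b(P)\in(-\infty,+\infty].
\end{equation}
The limit always exists. If the number of points in a cube has finite variance, then $P$ has a spectral measure (or structure factor) $S$, and for every $b$
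\begin{equation}\label{Wspec}
\W(P)=\Phi_b(P)+\int\widehat{g^b}\,dS,\qquad \widehat{g^b}(\xi):=w\int_b^\infty\ell^{\alpha-1}e^{-\pi\ell^2|\xi|^2}d\ell .
\end{equation}

\paragraph{Exact comparison.}
A \emph{window} is a bounded open set $\Omega$ with Lipschitz boundary and volume $1$. We write $\Omega_R:=R\Omega$ and define
\[
e_R^\Omega(P):=\begin{cases}R^{-d}\,\E[H_{\Omega_R}]&\text{if }s>0,\\[2pt]
R^{-d}\,\E\big[H_{\Omega_R}+\nu(\Omega_R)^2\log(\lambda R)\big]&\text{if }s=0,\end{cases}
\qquad \W^\Omega:=\liminf_{R\to\infty}e^\Omega_R .
\]
Here $\lambda$ is any fixed number with $\lambda\ge\lambda_d\operatorname{diam}\Omega$, where $\log\lambda_d\geq0$ is the average of $-\log|e_1|$ over unit vectors $e$. Thus $\W^\square=\Wint$ for $s>0$. For $s=0$ we have moved Lebl\'e's correction inside the limit.

Let $\nn$ be the outer normal of $\Omega$, and for $\xi\neq0$ let $\Gamma_\xi:=\{x\in\partial\Omega:\nn(x)\parallel\xi\}$. On $\overline\Omega-\overline\Omega$, let $K:=g$ if $s>0$ and $K:=g+\log\lambda$ if $s=0$. In the Coulomb case, $\cds$ is defined by $-\Delta g=\cds\delta_0$.

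\begin{theo}\label{th:main}
Let $0\le s<d$, let $P\in\PP_1$, and let $\Omega$ be a window.
\begin{enumerate}
\item If $s\ge d-2$, then $\Welec(P)=\W(P)$.
\item We have $\W^\Omega(P)\ge\W(P)$. If $s>d-2$, or if $\Omega$ is a ball, then
\[
\lim_{R\to\infty}e^\Omega_R(P)=\W(P).
\]
\item If $s=d-2$ and $\W(P)<\infty$, then $e_R^\Omega(P)=\W(P)+\int a_R\,dS+o(1)$, where
\begin{equation}\label{aR}
a_R(\xi):=\frac1{4\pi^2|\xi|^2}\iint_{\Gamma_\xi^2}K(x-x')\cos\big(2\pi R\,\xi\cdot(x-x')\big)\,\nn(x)\cdot\nn(x')\ \ge0 ,
\end{equation}
the integral being taken against surface measure. For the cube this reads
\begin{equation}\label{cube}
e^\square_R(P)=\W(P)+\int_{\mathrm{axes}}\Big(\frac{\cds}{d}+2B_\square\big(1-\cos2\pi R|\xi|\big)\Big)\frac{S(d\xi)}{4\pi^2|\xi|^2}+o(1),
\end{equation}
where $B_\square>0$ is the integral of $K(x-x')$ over a pair of opposite faces.
\item For every $s$, we have $\W^{O\square}(P)=\W(P)$ for almost every rotation $O$. If $s<d-2$ and $S$ charges a coordinate axis, then $\W^\square(P)=+\infty$.
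\end{enumerate}
\end{theo}

No moment, ergodicity or decay assumption is made, and both sides may be infinite in items 1 and 2. For the functionals of \cite{Leb} we obtain the following.

\begin{coro}\label{cor}
\begin{enumerate}
\item If $s>\max(0,d-2)$, then $\Welec=\Wint$ on $\PP_1$.
\item If $s=d-2>0$ and $\Welec(P)<\infty$, then $\Welec(P)=\Wint(P)$ if and only if $S$ gives no mass to the coordinate axes.
\item If $s=0$, $d\le2$ and $\D(P)<\infty$, then $\Welec(P)=\Wint(P)+\D(P)$.
\end{enumerate}
\end{coro}

Equality does fail for Coulomb interactions. The stationary version of $\Z^d$ has $S=\sum_{m\in\Z^d\setminus\{0\}}\delta_m$. If $\{R\}$ is the fractional part of $R$, then \eqref{cube} gives
\[
e^\square_R=\Welec+\frac{\cds}{12}+d\,B_\square\{R\}(1-\{R\})+o(1).
\]
For $d=3$ we get $\Wint=\Welec+\pi/3$. This agrees with the shift of \cite{LL}, whose energies are half of ours. For $d=2$ the same process has $\Wint=-\infty$ and $\D=+\infty$, which is why the logarithmic correction belongs inside the limit.

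\paragraph{Lower semi-continuous regularization.}
We say that $P\in\PP_1$ has \emph{finite screening range} if $\rho_2-dx$ has compact support and total mass $-1$. For such a process all the energies above equal $\int g\,(d\rho_2-dx)$, and $\D=0$ (Lemma~\ref{lem:range}).

\begin{theo}\label{th:relax}
Let $0\le s<d$. If $P\in\PP_1$ and $\W(P)<\infty$, then there are processes $P_j\in\PP_1$ with finite screening range such that
\[
P_j\to P,\qquad \W(P_j)\to\W(P),\qquad \ent(P_j)\to\ent(P).
\]
Consequently, $\W$ is the lower semi-continuous regularization on $\PP_1$ of each of the following:
\[
\W^\Omega\ \text{ for any window};\qquad \Wint\ \text{ if }s>0;\qquad \Wint+C^{\log}\D\ \text{ if }s=0\text{ and }C^{\log}\geq1 .
\]
For $\beta>0$, the free energy $\Fb:=\beta\W+\ent$ is the regularization of the corresponding free energies.
\end{theo}

Since $\W=\Welec$ for $s=d-2$, this settles the Coulomb cases left open in \cite[Theorem 1]{Leb}. It also answers a question from \cite[Section 1.3]{Leb}: the intrinsic energy has a minimizing sequence of decorrelating processes.

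\paragraph{Application.}
For $s<d-2$ the functional $\Welec$ is not defined. The next result shows that $\W$ takes its place. Let $\Omega$ be a window, let $R^d=n$ be an integer, and let $\Bin_n$ be the law of $n$ independent uniform points in $\Omega_R$. The jellium Gibbs measure and the empirical field are
\[
\mathbb P_{n,\beta}:=\frac1{Z_{n,\beta}}e^{-\beta H_{\Omega_R}}\,\Bin_n,\qquad i_n(\C):=\frac1n\int_{\Omega_R}\delta_{\C-x}\,dx .
\]
We extend $\Fb$ by $+\infty$ to laws outside $\PP_1$.

\begin{theo}\label{th:ldp}
Let $0\le s<d$ and $\beta>0$. Then $-\frac1n\log Z_{n,\beta}\to\min\Fb$. Under $\mathbb P_{n,\beta}$, the empirical field satisfies a large deviation principle at speed $n$ with good rate function $\Fb-\min\Fb$.

Moreover, $\frac1n\inf H_{\Omega_R}\to\min\W$, where the infimum is over $n$-point configurations in $\Omega_R$. The limit is the same for the infimum of $\frac1n\E_Q[H_{\Omega_R}]$ over $n$-point laws $Q$ with uniform intensity (the uniform electron gas).
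\end{theo}

For $s\ge d-2$, results of this kind are due to \cite{LN,LS,CP,LLS19,Lau}; see the survey \cite{Lew}. For $0<s<d-2$ the limit was known to exist for the uniform electron gas (see \cite{CP}). To our knowledge its existence for jellium, the equality of the two limits, and the large deviation principle are new when $s<d-2$.

\subsection{Open questions}

\paragraph{Flat faces below the Coulomb exponent.}
For $s<d-2$ we give no analogue of \eqref{cube} for a fixed cube.

\paragraph{Variable backgrounds.}
Theorem~\ref{th:ldp} concerns a constant background. We do not treat sub-Coulomb gases in a general confining potential.

\paragraph{Plan of the paper and ideas of proof.}
Sections~\ref{sec:not} and~\ref{sec:def} contain notation and definitions, and Section~\ref{sec:prelim} contains three identities used later. Theorems~\ref{th:main} and~\ref{th:relax} are proved in Section~\ref{sec:conn}, and Theorem~\ref{th:ldp} in Section~\ref{sec:ldp}. We do not use the screening lemma on which \cite{Leb} relies.

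To compute $\Welec$ we smear the charges by the heat kernel of the extension operator, which gives an exact identity for the energy of any stationary field. Gaussian and heat-kernel representations of renormalized energies appear in \cite{PS20,OAI}. Our optimal field is an $L^2$ limit of the kind built in \cite{SWY}.

Restricting the process to a window convolves $S$ with a Fej\'er kernel. The only issue is then the mass that this convolution carries to very low frequencies. We control it with a local $L^2$ bound for Fourier transforms of surface measures, as in \cite{Str}, or by averaging over rotations, as in \cite{GS,BCT}. The effect of flat faces on number variances was observed in \cite{KT}.

The recovery sequence consists of independent blocks with exactly uniform intensity, whose mean interaction vanishes. This device comes from \cite{LLS18}, and completing a configuration by independent uniform points comes from \cite{LLS19}. We add a reweighting that fixes the number of points and keeps the intensity uniform.

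\section{Definitions and notation}\label{sec:not}

We write $\hat\varphi(\xi):=\int\varphi(x)e^{-2\pi ix\cdot\xi}dx$, and $B_r$ for the ball of radius $r$ centered at $0$. Away from the origin, $\hat g=\widehat{f^b}+\widehat{g^b}$ is a positive multiple of $|\xi|^{-\alpha}$, and we set $\hat g(0):=+\infty$. Constants $C,c>0$ may depend on $d,s,\Omega,\lambda$ and $P$.

\subsection{Point processes and correlations}
The space $\X$ of locally finite configurations has the vague topology, and laws on $\X$ have the topology of weak convergence. For $P\in\PP_1$, the measure $\rho_2$ is defined by
\begin{equation}\label{rho2}
\int\varphi\,d\rho_2:=\E\sum_{i\ne j}\theta(x_i)\,\varphi(x_j-x_i)\qquad(\varphi\ge0),
\end{equation}
where $\C=\sum_i\delta_{x_i}$ and $\theta\ge0$ is any continuous, compactly supported function of integral $1$.

We call $P$ \emph{square-integrable} if $\E[\C(\square)^2]<\infty$. In that case the covariance measure $\Cov:=\delta_0+\rho_2-dx$ is positive definite. Its Fourier transform is a positive measure $S$, and
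\begin{equation}\label{var}
\E|\nu(\varphi)|^2=\int|\hat\varphi|^2\,dS
\end{equation}
for bounded, rapidly decaying $\varphi$ \cite[Chapter 8]{DVJ}. Expanding the square and using Cauchy--Schwarz gives
\begin{equation}\label{L2}
\E\Big(\int|\varphi|\,d|\nu|\Big)^2\le C\|\varphi\|_{L^2}^2\qquad\text{if $\varphi$ is supported in a unit cube.}
\end{equation}
It follows that $|\Cov|$ and $S$ are \emph{translation bounded}: the masses they give to unit balls are bounded.

\subsection{Specific relative entropy}
Let $\Pi$ be the Poisson process of intensity $1$, and let $P_\Lambda$ denote the restriction of $P$ to $\Lambda$. The relative entropy $\Ent(P_\Lambda|\Pi_\Lambda)$ is convex and lower semi-continuous in $P_\Lambda$, and superadditive in $\Lambda$. For stationary $P$,
\[
\ent(P):=\lim_{R\to\infty}R^{-d}\,\Ent(P_{C_R}|\Pi_{C_R})=\sup_{R}R^{-d}\,\Ent(P_{C_R}|\Pi_{C_R}).
\]
This functional is lower semi-continuous and commutes with mixtures: $\ent(\int P\,\Theta(dP))=\int\ent\,d\Theta$. See \cite{GZ} and \cite[Section 5.4]{DS}. It is also rotation invariant, by superadditivity, since rotated cubes tile space.

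If $|\Lambda|=n$ and $Q$ is a law of $n$ points in $\Lambda$, Stirling's formula gives
\begin{equation}\label{stirling}
\Ent(Q|\Pi_\Lambda)=\Ent(Q|\Bin_n)+O(\log (n+1)),
\end{equation}
where $\Bin_n$ now refers to $\Lambda$.

\section{Definitions for the energy}\label{sec:def}

\subsection{The electric energy}\label{sec:elec}
Suppose that $s\ge d-2$. Let $k:=0$ in the Coulomb case and $k:=1$ otherwise, and let $\gamma:=s-d+2-k\in(-1,1)$. Points of $\R^{d+k}$ are written $X=(x,y)$. We identify $\R^d$ with $\{y=0\}$ and extend radial functions to $\R^{d+k}$. Set
\[
\Div E:=-\cds^{-1}\operatorname{div}(|y|^\gamma E),
\]
where $\cds$ is such that $\Div\nabla g=\delta_0$.

Fix $1<p<\min(2,\frac{d+k}{s+1})$, so that $L^2_{\rm loc}(|y|^\gamma)\subset L^p_{\rm loc}$. A field $E\in L^p_{\rm loc}$ is \emph{compatible} with $\C$ if $\Div E=\nu$. For $0<\eta<1$, let $h_\eta:=(g-g(\eta))_+$ and $E_\eta:=E-\nabla h_\eta*\C$. The measure $\delta_\eta:=\Div\nabla(g-h_\eta)$ is a probability measure on the sphere $\{|X|=\eta\}$. One defines
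\begin{gather*}
\Wc_\eta(E):=\limsup_{R\to\infty}\frac1{\cds R^d}\int_{C_R\times\R^k}|y|^\gamma|E_\eta|^2-g(\eta),\qquad \Wc(E):=\lim_{\eta\to0}\Wc_\eta(E),\\
\Welec(P):=\E\big[\inf\{\Wc(E):E\text{ compatible with }\C\}\big].
\end{gather*}
We use two known facts.
\begin{itemize}
\item[(E1)] For $0<\eta'<\eta<1$ we have $\Wc_\eta(E)\le\Wc_{\eta'}(E)+\varepsilon(\eta)$, where $\varepsilon$ depends only on $d,s$ and tends to $0$ with $\eta$. See \cite[Proposition 2.4]{PS} and \cite[Section 3]{LS}.
\item[(E2)] If $\Welec(P)<\infty$, there is a stationary random field $E$, compatible with a configuration of law $P$, such that $\E\,\Wc(E)=\Welec(P)$. See \cite{LS} and \cite[Lemma 3.1]{Leb}.
\end{itemize}
For stationary random fields, set $\|E\|^2:=\cds^{-1}\E\int_{\square\times\R^k}|y|^\gamma|E|^2$, with inner product $\langle\cdot,\cdot\rangle$. By the ergodic theorem, $\E\,\Wc_\eta(E)=\|E_\eta\|^2-g(\eta)$. By (E1), $\Wc_\eta\le\Wc+\varepsilon(\eta)$, and $\Wc_\eta$ is bounded below uniformly for $\eta<\frac12$. Fatou's lemma then gives
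\begin{equation}\label{EW}
\E\,\Wc(E)=\lim_{\eta\to0}\big(\|E_\eta\|^2-g(\eta)\big).
\end{equation}

\subsection{The Ewald energy}
We return to the general case $0\le s<d$.

\begin{lem}\label{lem:W}
The map $b\mapsto\Phi_b(P)$ is non-decreasing. If $P$ is not square-integrable, then $\W(P)=+\infty$; otherwise \eqref{Wspec} holds. The functional $\W$ is bounded below, lower semi-continuous and rotation invariant on $\PP_1$, and it commutes with mixtures.
\end{lem}

\begin{proof}
Since $f^b>0$ is radially decreasing, $\Phi_b(P)=+\infty$ unless $P$ is square-integrable. If it is, then for $b<b'$
\begin{equation}\label{incr}
\Phi_{b'}=\Phi_b+\int(g^b-g^{b'})\,d\Cov=\Phi_b+w\int\!\!\int_b^{b'}\ell^{\alpha-1}e^{-\pi\ell^2|\xi|^2}d\ell\,S(d\xi).
\end{equation}
This proves monotonicity and \eqref{Wspec}. For $\varphi=f^b$, the sum in \eqref{rho2} is a non-negative lower semi-continuous function of $\C$. Hence each $\Phi_b$ has the listed properties, and so does their increasing limit.
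\end{proof}

In particular, $\W(P)<\infty$ implies that $S(\{0\})=0$ and $\int_{B_1}|\xi|^{-\alpha}dS<\infty$.

For a window $\Omega$, let $\omega(v):=|\Omega\cap(\Omega+v)|$. This function is Lipschitz, with $0\le\omega\le\omega(0)=1$.

\begin{lem}\label{lem:range}
If $P$ has finite screening range and $T:=\rho_2-dx$, then $\D(P)=0$ and
\[
\W(P)=\Wint(P)=\W^\Omega(P)=\int g\,dT .
\]
\end{lem}

\begin{proof}
We have
\[
R^{-d}\E[H_{\Omega_R}]=\int g\,\omega(\cdot/R)\,dT\to\int g\,dT,\qquad R^{-d}\E[\nu(\Omega_R)^2]=\int(\omega(\cdot/R)-1)\,dT=O(R^{-1}).
\]
Also $\Phi_b=\int g\,dT-\int(g^b-g^b(0))\,dT$, and $g^b-g^b(0)\to0$ locally uniformly as $b\to\infty$.
\end{proof}

The kernel $g^b$ gives non-negative energy to neutral measures, while $f^b\ge0$. Therefore, if $\mathsf X=\sum_{i=1}^N\delta_{x_i}$ lies in $\Lambda$ and $\rho:=N/|\Lambda|$,
\begin{equation}\label{stab}
\iint^{\ne}g\,d(\mathsf X-\rho\one_\Lambda)^{\otimes2}\ge\sum_{i\ne j}f^b(x_i-x_j)-2\rho N\!\int f^b+\rho^2\!\iint_{\Lambda^2}f^b(x-x')-Ng^b(0).
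\end{equation}

\section{Preliminary results on the energy}\label{sec:prelim}

\subsection{Gaussian smearing}
In this subsection $s\ge d-2$. Note that $d+k+\gamma=s+2$.

\begin{lem}\label{lem:heat}
The measure $\delta^a:=\Div\nabla g^a$ is a probability measure with density $2\pi w\,\cds^{-1}a^{-s-2}|y|^\gamma G_a$. For $v\in\R^d$, $r>0$ and $0\le a<a'<\infty$ (with $g^0:=g$),
\begin{equation}\label{semi}
\int(g^a-g^{a'})(X-v)\,\delta^r(dX)=\big(g^{\sqrt{a^2+r^2}}-g^{\sqrt{a'^2+r^2}}\big)(v).
\end{equation}
\end{lem}

\begin{proof}
Direct differentiation gives
\[
-\ell^{-s-1}\operatorname{div}(|y|^\gamma\nabla G_\ell)=-2\pi|y|^\gamma\,\partial_\ell(\ell^{-s-2}G_\ell).
\]
Integrating over $\ell>a$ gives the density. Its mass does not depend on $a$, by scaling, and $\delta^a\to\delta_0$ as $a\to0$. So the mass is $1$.

Let $\ell':=\sqrt{\ell^2+r^2}$. A Gaussian integration gives $\int G_\ell(X-v)\,\delta^r(dX)=(\ell/\ell')^{s+2}G_{\ell'}(v)$. Since $(\ell/\ell')^{s+2}\ell^{-s-1}d\ell=\ell'^{-s-1}d\ell'$, formula \eqref{semi} follows.
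\end{proof}

\begin{lem}\label{lem:ipp}
Let $P$ be square-integrable. Let $V$ be a random field, jointly stationary with $\C$, such that $\|V\|<\infty$ and $\Div V=\mu*\nu$ for a fixed finite signed measure $\mu$ with Gaussian tails. Let $u$ be a radial Lipschitz function such that $u$ and $\nabla u$ have Gaussian decay. Then
\[
\langle V,\nabla u*\nu\rangle=\int J\,d\Cov,\qquad J(v):=\int u(X-v)\,\mu(dX).
\]
\end{lem}

\begin{proof}
Take $\theta\in C_c^\infty(\R^d)$ of integral $1$, and test the equation against $\theta(x)(u*\nu)(X)$. This is legitimate, and all terms are integrable, by \eqref{L2} and the Gaussian decay. By stationarity, the term containing $\nabla\theta$ has expectation proportional to $\int\nabla\theta=0$. The expectations of the two remaining terms are the two sides of the identity.
\end{proof}

\subsection{The energy of a window in Fourier variables}\label{sec:fourier}
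We need a positive definite kernel $K_R$ on $\R^d$. For $s>0$, let $K_R:=g$ and $m:=1$. For $s=0$, let $\lambda':=\lambda/\lambda_d\ge\operatorname{diam}\Omega$, and let $K_R(x)$ be the average of $\log_+(\lambda'R/|x\cdot e|)$ over unit vectors $e$. Then $K_R\ge0$, and $K_R=g+\log(\lambda R)$ on $\overline{\Omega}_R-\overline{\Omega}_R$.

The one-dimensional Fourier transform of $\log_+(\lambda'/|\cdot|)$ at frequency $t$ is $\operatorname{Si}(2\pi\lambda't)/(\pi t)$, where $\operatorname{Si}$ is the sine integral. Passing to polar coordinates, we get in all cases
\[
\hat K_R(\xi)=\hat g(\xi)\,m(R|\xi|)=R^\alpha\hat K(R\xi),\qquad K:=K_1 ,
\]
where, for $s=0$,
\[
m(t):=\tfrac2\pi\operatorname{Si}(2\pi\lambda't),\qquad 0<m(t)\le C\min(1,t),\qquad|m(t)-1|\le C/t .
\]
In particular $\hat K_R$ is locally integrable, and $q_R:=\hat K_R-\widehat{f^1}$ is integrable.

Let $F:=|\hat\one_\Omega|^2$, which is an even probability density, and let $F_R:=R^dF(R\,\cdot)$. Fix a continuous radial function $\chi$ with $\one_{B_{1/2}}\le\chi\le\one_{B_1}$, and define
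\begin{equation}\label{Delta}
\Delta_R(\xi):=\int_{|\zeta|<|\xi|/2}\chi(\zeta)\hat K_R(\zeta)F_R(\xi-\zeta)\,d\zeta\ \ge0 .
\end{equation}

\begin{prop}\label{prop:fourier}
For every $P\in\PP_1$ we have $\W^\Omega(P)\ge\W(P)$. If $\W(P)<\infty$, then
\begin{equation}\label{leak}
e^\Omega_R(P)=\W(P)+\int\Delta_R\,dS+o(1).
\end{equation}
\end{prop}

\begin{proof}
If $P$ is not square-integrable, then $\sum_{i\ne j}K_R(x_i-x_j)$, summed over $\Omega_R$, has infinite expectation for large $R$. The other terms of $e_R^\Omega$ are affine in $\C$, so $e^\Omega_R=+\infty$.

Assume now that $P$ is square-integrable. Let $\nu_R:=\one_{\Omega_R}\nu$ and $S_R:=F_R*S$. By \eqref{var}, $\E|\hat\nu_R|^2=R^dS_R$. Splitting $g=f^1+g^1$ gives the exact formula
\begin{equation}\label{exact}
e^\Omega_R=\int f^1\,\omega(\cdot/R)\,(d\rho_2-dx)-g^1(0)+\int q_R\,S_R .
\end{equation}
The sum of the first two terms tends to $\Phi_1$. This follows from dominated convergence, or from Fatou's lemma if $\Phi_1=+\infty$.

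The measures $S_R$ are uniformly translation bounded and converge vaguely to $S$. The function $q:=(1-\chi)\hat g-\widehat{f^1}$ is continuous with Gaussian decay, and
\begin{equation}\label{qR}
q_R=\chi\hat K_R+q+O\big(R^{-1}(1+|\xi|)^{-d-1}\big).
\end{equation}
Hence
\[
\int q_RS_R=\int\chi\hat K_RS_R+\int q\,dS+o(1),\qquad\text{while}\qquad \W=\Phi_1+\int q\,dS+\int\chi\hat g\,dS .
\]
By Fubini's theorem, $\int\chi\hat K_RS_R=\int(I_R+\Delta_R)\,dS$, where $I_R(\xi)$ is the integral in \eqref{Delta} taken over $|\zeta|\ge|\xi|/2$. We have $0\le I_R\le C|\xi|^{-\alpha}\one_{|\xi|\le2}$. Since $F_R$ is an approximate identity, $I_R\to\chi\hat g$ away from $0$. Also
\[
I_R(0)=R^\alpha\int\chi(\zeta/R)\hat K(\zeta)F(\zeta)\,d\zeta\to+\infty .
\]
Fatou's lemma gives the first claim, and dominated convergence gives the second.
\end{proof}

\section{Connection of the electric and intrinsic energies}\label{sec:conn}

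\subsection{Computation of the electric energy}
Here $s\ge d-2$, and we prove item 1 of Theorem~\ref{th:main}.

\begin{lem}\label{lem:pyth}
Let $P$ be square-integrable, and let $E$ be a stationary random field compatible with $\C$. For $a>0$, set $E^a:=E-\nabla f^a*\nu$. Then $\|E^a\|$ is finite if and only if $\|E_\eta\|$ is finite, and in that case
\[
\E\,\Wc(E)=\|E^a\|^2+\Phi_{\sqrt2a}(P).
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} \textit{Centering.}
Let $\phi_\eta(y):=\int h_\eta(x,y)\,dx$ and $\tilde E_\eta:=E-\nabla h_\eta*\nu=E_\eta+\nabla\phi_\eta$. The function $u:=f^a-h_\eta$ satisfies the assumptions of Lemma~\ref{lem:ipp}, and
\[
\tilde E_\eta=E^a+\nabla u*\nu,\qquad \Div\tilde E_\eta=\delta_\eta*\nu,\qquad \Div E^a=\delta^a*\nu .
\]
If $k=0$, then $\nabla\phi_\eta=0$. If $k=1$, integrating $\Div\nabla h_\eta=\delta_0-\delta_\eta$ in $x$ gives $|y|^\gamma|\phi'_\eta|\le C\one_{|y|\le\eta}$. Hence $\|\nabla\phi_\eta\|^2\le C\eta^{1-\gamma}$. Since $\|\nabla u*\nu\|<\infty$, the first claim follows.

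The measure $\Div\tilde E_\eta$ has mean zero. So, when $k=1$, the mean vertical component of $|y|^\gamma\tilde E_\eta$ is constant. As $\int\phi_\eta'=0$, we get $\langle\tilde E_\eta,\nabla\phi_\eta\rangle=0$. Thus $\|E_\eta\|^2=\|\tilde E_\eta\|^2+o(1)$ as $\eta\to0$.

\textbf{Step 2.} \textit{Removing the truncation.}
Lemma~\ref{lem:ipp} applied to $V=\tilde E_\eta+E^a$ gives
\[
\|\tilde E_\eta\|^2-\|E^a\|^2=\int(J_1+J_2)\,d\Cov,
\]
where $J_1(v):=\int u(X-v)\,\delta_\eta(dX)$ and $J_2(v):=\int u(X-v)\,\delta^a(dX)$.

Put $b:=\sqrt2a$. For small $\eta$ we have $0\le u(X)\le f^a(\max(\eta,|X|))$, and $u$ increases to $f^a$ as $\eta$ decreases to $0$. By \eqref{semi}, $J_2$ increases to $g^a-g^b$. Hence $\int J_2\,d\Cov\to\Phi_b-\Phi_a$ in the sense of \eqref{incr}.

Next, $J_1(0)=g(\eta)-g^a(\eta)$ and $J_1\to f^a$ pointwise. Since $\max(\eta,|X-v|)\ge|v|/2$ when $|X|=\eta$, we also have
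\[
0\le J_1(v)\le f^a(v/2)=2^sf^{2a}(v).
\]
Therefore $\int J_1\,d\Cov-g(\eta)\to\Phi_a$. This follows from dominated convergence if $\Phi_a<\infty$, and from Fatou's lemma otherwise. We conclude with \eqref{EW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, item 1]
\textbf{Lower bound.}
Suppose that $\Welec(P)<\infty$, and take $E$ as in (E2). By (E1), $\|E_\eta\|<\infty$. Test the equation $\Div E_\eta=\delta_\eta*\C-dx$ against a fixed non-negative bump function equal to $1$ on the $1$-neighborhood of $\square$. This gives $\E[\C(\square)^2]\le C(1+\|E_\eta\|^2)<\infty$. By Lemma~\ref{lem:pyth}, $\Welec(P)\ge\Phi_{\sqrt2a}(P)$ for every $a$. Hence $\Welec(P)\ge\W(P)$.

\textbf{Upper bound.}
Suppose that $\W(P)<\infty$. For $a<L$, let $V^{a,L}:=\nabla(g^a-g^L)*\nu$, so that $\Div V^{a,L}=(\delta^a-\delta^L)*\nu$. With $r:=\sqrt{a^2+L^2}$, Lemma~\ref{lem:ipp}, \eqref{semi} and \eqref{incr} give
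\[
\|V^{a,L}\|^2=(\Phi_r-\Phi_{\sqrt2a})-(\Phi_{\sqrt2L}-\Phi_r)\le\W-\Phi_{\sqrt2a}.
\]
Since $V^{a,L'}-V^{a,L}=V^{L,L'}$, the fields $V^{a,L}$ form a Cauchy family as $L\to\infty$. Their limit $V$ is a stationary field, and $\|V\|^2\le\W-\Phi_{\sqrt2a}$.

By \eqref{var}, the density of $\delta^L*\nu$ with respect to $|y|^\gamma dX$ has second moment at most
\[
CL^{2\alpha-4}\int e^{-2\pi L^2|\xi|^2}dS .
\]
This tends to $0$, because $\alpha\le2$ and $S(\{0\})=0$. Therefore $\Div V=\delta^a*\nu$ almost surely. The field $E:=V+\nabla f^a*\nu$ is then compatible with $\C$, and $E^a=V$. Lemma~\ref{lem:pyth} yields $\Welec(P)\le\E\,\Wc(E)\le\W(P)$.
\end{proof}

\subsection{The boundary term}
By Proposition~\ref{prop:fourier}, items 2--4 of Theorem~\ref{th:main} are immediate when $\W(P)=+\infty$. \emph{In this subsection we assume that $\W(P)<\infty$}, and we study $\int\Delta_R\,dS$.

\begin{lem}\label{lem:decay}
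Let $\Delta_R$ be defined by \eqref{Delta} from any function $F$ with $0\le F\le C(1+|\xi|)^{-d-1}$. Then $\int\Delta_R\,dS\to0$ and $\int F_R\,dS=o(R^s)$. The assumption holds for the ball, and for the average $\bar F$ over rotations of $|\hat\one_\square|^2$.
\end{lem}

\begin{proof}
We have $\int_{B_r}\hat K_R\le Cr^s\log(2+Rr)$. Hence, for $R\geq2$,
\[
\Delta_R(\xi)\le C|\xi|^{-\alpha}\,\frac{\log(2+R|\xi|)}{1+R|\xi|}\quad(|\xi|\le1),\qquad
\Delta_R(\xi)\le C\,\frac{\log R}{R}\,|\xi|^{-d-1}\quad(|\xi|\ge1).
\]
The function $R^{-s}F_R$ obeys the same bounds. Both limits follow by dominated convergence.

For the ball, the decay of $F$ is the classical estimate on Bessel functions. For the cube, $|\hat\one_\square|^2\le C\prod_j(1+|\xi_j|)^{-2}$. The part of the sphere $\{|\xi|=t\}$ where $|\xi_1|$ is the largest coordinate consists of two graphs of bounded slope over the other coordinates, and $|\xi_1|\ge t/\sqrt d$ there. So the integral of $|\hat\one_\square|^2$ over the sphere is at most $Ct^{-2}$, which gives the bound on $\bar F$.
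\end{proof}

\begin{lem}\label{lem:lip}
Let $\Omega$ be a window, let $\alpha\le2$ and $R\ge1$.
\begin{enumerate}
\item We have $\Delta_R(\xi)\le C|\xi|^{-\alpha}$. If $\alpha<2$, then $\Delta_R\to0$ pointwise.
\item For $M\ge2$, we have $\int_{|\xi|>M}\Delta_R\,dS\le C/M$.
\item If $\alpha=2$, then $\Delta_R-a_R\to0$ pointwise away from $0$. Moreover $0\le a_R\le C|\xi|^{-2}$ and $\int_{|\xi|>M}a_R\,dS\le C/M$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\psi(t):=\min(t,t^d)$, and $\sigma(T):=1+\int_1^Tt^{-\alpha}dt$ for $T\ge1$. The function $T^{\alpha-2}\sigma(T)$ is bounded, and it tends to $0$ if $\alpha<2$. Summing over dyadic annuli, we see that for $h\ge0$
\begin{equation}\label{dyadic}
\int_{B_t}h\le\psi(t)\ \text{ for all }t\le T\quad\Longrightarrow\quad\int_{B_T}\hat Kh\le C\sigma(T).
\end{equation}
The small annuli are summable because $s>0$, or because $m(t)\le Ct$ when $s=0$. If $\alpha=2$ and the hypothesis holds for all $t$, the same summation gives $\int_{|\zeta|>T}\hat Kh\le C/T$.

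Let $\tau$ be $\nn$ times the surface measure of $\partial\Omega$. Then $|\hat\tau(\xi)|^2=4\pi^2|\xi|^2F(\xi)$, and $|\tau|(B_r+x)\le Cr^{d-1}$ for all $x$ and $r$. If $\tau'$ is the restriction of $\tau$ to a Borel set, majorizing $\one_{B_t}$ by a Gaussian gives, for every $\xi$,
\begin{equation}\label{strich}
\int_{B_t}|\hat\tau'(\xi-\zeta)|^2d\zeta\le Ct^d\iint e^{-\pi t^2|x-x'|^2}d|\tau'|\,d|\tau'|\le C\,|\tau'|(\R^d)\,\psi(t).
\end{equation}

\textit{Item 1.} After rescaling,
\begin{equation}\label{resc}
\Delta_R(\xi)=R^\alpha\int_{|\zeta|<R|\xi|/2}\chi(\zeta/R)\hat K(\zeta)\frac{|\hat\tau(R\xi-\zeta)|^2}{4\pi^2|R\xi-\zeta|^2}\,d\zeta .
\end{equation}
If $R|\xi|\le1$, this is at most $CR^\alpha\le C|\xi|^{-\alpha}$, because $F\le1$. If $R|\xi|\ge1$, then \eqref{dyadic} and \eqref{strich} bound it by $C|\xi|^{-\alpha}(R|\xi|)^{\alpha-2}\sigma(R|\xi|)$.

\textit{Item 2.} Let $\varphi$ be $\one_{\Omega_R}$ minus its average over balls of radius $1/M$. Outside $B_{1/2}$, the Fourier transform of the uniform probability on $B_1$ stays away from $1$. Therefore $F_R(\xi-\zeta)\le CR^{-d}|\hat\varphi(\xi-\zeta)|^2$ for $|\xi|>M$ and $|\zeta|\le1$. By \eqref{var},
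\[
h(\zeta):=\int_{|\xi|>M}F_R(\xi-\zeta)\,S(d\xi)\le CR^{-d}\,\E|\widehat{\varphi\nu}(\zeta)|^2\qquad(|\zeta|\le1).
\]
The function $\varphi$ is bounded by $1$ and supported within distance $1/M$ of $\partial\Omega_R$. Let $\mathcal J\subset\Z^d$ index the unit cubes that meet its support. A ball of radius $\rho\ge1$ contains at most $C\min(\rho,R)^{d-1}$ points of $\mathcal J$. By \eqref{L2}, the mass of $|\varphi\nu|$ in each unit cube has second moment at most $C/M$. Using a Gaussian majorant again, we get for $r\le1$
\[
\int_{B_r}h\le\frac{Cr^d}{MR^d}\sum_{i,j\in\mathcal J}e^{-cr^2|i-j|^2}\le\frac{Cr^d}{MR}\min(r^{-1},R)^{d-1}=\frac{C}{MR^2}\,\psi(Rr).
\]
Rescaling and applying \eqref{dyadic}, we find
\[
\int_{|\xi|>M}\Delta_R\,dS\le\int_{B_1}\hat K_Rh\le\frac CM\,R^{\alpha-2}\sigma(R)\le\frac CM .
\]

\textit{Item 3.} Let $\tau_\xi$ be the restriction of $\tau$ to $\Gamma_\xi$. By Parseval's formula,
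\[
a_R(\xi)=\frac1{4\pi^2|\xi|^2}\int\hat K(\zeta)\,|\hat\tau_\xi(R\xi-\zeta)|^2d\zeta .
\]
So \eqref{dyadic} and \eqref{strich} give $0\le a_R(\xi)\le C|\tau|(\Gamma_\xi)\,|\xi|^{-2}$. The sets $\Gamma_\xi$ attached to different lines through $0$ are disjoint. On each line, $\int_{|\xi|>M}|\xi|^{-2}dS\le C/M$ by translation boundedness. Summing over lines gives the tail bound.

Now fix $\xi\ne0$. In \eqref{resc} and in the integral for $a_R$, the region $|\zeta|>T$ contributes at most $C|\xi|^{-2}/T$, uniformly in $R$. On $\partial\Omega\setminus\Gamma_\xi$, the tangential gradient of $x\mapsto x\cdot\xi$ does not vanish. By the coarea formula, this map sends $|\tau-\tau_\xi|$ to an absolutely continuous measure on $\R$. The Riemann--Lebesgue lemma then gives $(\hat\tau-\hat\tau_\xi)(R\xi-\zeta)\to0$ for each $\zeta$. We conclude by dominated convergence on $|\zeta|\le T$, and then let $T\to\infty$.
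\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, items 2--4]
We use \eqref{leak}. For balls, apply Lemma~\ref{lem:decay}. For $\alpha\le2$, apply Lemma~\ref{lem:lip}, use dominated convergence on $\{|\xi|\le M\}$, and let $M\to\infty$. This proves item 2 and the general formula in item 3.

For the cube, $\Gamma_\xi$ is a pair of opposite faces when $\xi$ lies on a coordinate axis, and it is negligible otherwise. Let $A_\square$ be the integral of $K(x-x')$ over a face and itself. On the axes,
\[
4\pi^2|\xi|^2a_R(\xi)=2A_\square-2B_\square\cos2\pi R|\xi| .
\]
The number $2(A_\square-B_\square)$ is the Coulomb energy of the neutral measure $\partial_1\one_\square$. It equals $\cds\int\xi_1^2|\xi|^{-2}F(\xi)\,d\xi$, which is $\cds/d$ by symmetry. This gives \eqref{cube}.

The kernel $\Delta_R$ depends linearly on $F$. By Lemma~\ref{lem:decay}, the average over $O$ of the term $\int\Delta_R\,dS$ for the window $O\square$ tends to $0$. By Fatou's lemma, its lower limit is $0$ for almost every $O$.

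Finally, let $\alpha>2$, and let $\xi\ne0$ lie on the first axis. For $|\zeta|\le\frac12$ and $R$ large,
\[
|\hat\one_\square(R\xi-\zeta)|^2\ge c\,(R|\xi|)^{-2}\sin^2\pi(R\xi_1-\zeta_1).
\]
Keeping only these $\zeta$ in \eqref{resc} gives $\Delta_R(\xi)\ge cR^{\alpha-2}|\xi|^{-2}\to\infty$. Fatou's lemma completes the proof of item 4.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Items 1 and 2 follow at once from Theorem~\ref{th:main}. For item 3, let $v_R:=R^{-d}\E[\nu(C_R)^2]$. Since $\D(P)<\infty$, we have $v_R\to0$. If $d=2$, then
\[
v_R=\int F_R\,dS\ge\int_{\rm axes}\frac{\sin^2\pi R|\xi|}{\pi^2|\xi|^2}\,S(d\xi).
\]
Averaging in $R$ shows that $S$ does not charge the axes. So for $d\le2$ we have $e^\square_R\to\W(P)$, whether or not this value is finite. As $R^{-d}\E[H_{C_R}]=e_R^\square-v_R\log R+o(1)$, we get $\Wint=\W-\D$.
\end{proof}

\subsection{Construction of a recovery sequence}
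Let $L$ be a positive integer. A \emph{block} of side $L$ is a law $Q$ on configurations of exactly $n=L^d$ points in $C_L$, whose intensity measure is the Lebesgue measure. Place independent copies of $Q$ in the cubes $C_L+L\Z^d$, and translate the result by a uniform vector of $C_L$. This defines $P_Q\in\PP_1$.

Different cubes are independent and have uniform intensity. Hence
\[
\int\varphi\,(d\rho_2-dx)=\frac1n\Big(\E_Q\sum_{i\ne j}\varphi(x_i-x_j)-\iint_{C_L^2}\varphi(x-x')\Big).
\]
So $P_Q$ has finite screening range. By Lemma~\ref{lem:range} and the convexity of the entropy,
\begin{equation}\label{block}
\W(P_Q)=n^{-1}\E_Q[H_{C_L}],\qquad \ent(P_Q)\le n^{-1}\Ent(Q|\Pi_{C_L}).
\end{equation}

\begin{prop}\label{prop:block}
If $\W(P)<\infty$, there are blocks $Q_j$ of sides $L_j$ such that $P_{Q_j}\to P$ and
\[
\limsup_j L_j^{-d}\,\E_{Q_j}[H_{C_{L_j}}]\le\W(P),\qquad\limsup_j L_j^{-d}\,\Ent(Q_j|\Pi_{C_{L_j}})\le\ent(P).
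\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{A small random rotation.}
Let $\vartheta$ be a bounded probability density on $SO(d)$, and let $P^\vartheta$ be the law of $\C$ rotated by an independent rotation of density $\vartheta$. Then $\W(P^\vartheta)=\W(P)$ and $\ent(P^\vartheta)=\ent(P)$. Also $P^\vartheta\to P$ as $\vartheta$ concentrates at the identity.

For $P^\vartheta$ and the window $\square$, the integrals $\int\Delta_R\,dS$ and $\int F_R\,dS$ are at most $\|\vartheta\|_\infty$ times those for $P$ and $\bar F$. By Lemma~\ref{lem:decay} and a diagonal argument, we may therefore assume that
\begin{equation}\label{wlog}
e^\square_L(P)\to\W(P),\qquad \E[\nu(C_L)^2]=o(L^{d+s})\qquad\text{as }L\to\infty .
\end{equation}

\textbf{Step 2.} \textit{Fixing the number of points.}
Let $\Lambda:=C_L$ and $n:=L^d$. Let $\mathsf X$ be the restriction of $\C$ to $\Lambda$, let $N$ be its number of points, and let $D:=N-n$. Put
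\[
Z:=\E\max(1,N/n)=1+\E[D_+]/n .
\]
Sample $\mathsf X$ from the law $Z^{-1}\max(1,N/n)\,P_\Lambda$. If $N\le n$, add $n-N$ independent uniform points. If $N>n$, keep $n$ of the points, chosen uniformly. Call the result $\mathsf Y$, and call its law $Q$.

The weight exactly compensates for the thinning. So the intensity of $\mathsf Y$ is $Z^{-1}(1+\E[D_-]/n)$, which equals $1$ because $\E D=0$. Thus $Q$ is a block.

By \eqref{wlog}, $\E|D|=o(nL^{-\alpha/2})$, and so $Z-1=o(L^{-\alpha/2})$. The reweighting therefore changes the law of $\mathsf X$ by $o(1)$ in total variation. After that, only $|D|$ points are added or removed. For fixed $r$, a uniformly translated copy of $C_r$ meets one of these points, or $\partial\Lambda$, with probability $o(1)$. Hence $P_Q\to P$ as $L\to\infty$.

\textbf{Step 3.} \textit{The energy.}
Let $K_L$ be the kernel of Section~\ref{sec:fourier}. Set $V:=K_L*\one_\Lambda$ and $I:=\int_\Lambda V$, so that $0\le I\le CL^{2d-s}$. For a configuration in $\Lambda$, define
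\[
U_\rho:=\sum_{i\ne j}K_L(x_i-x_j)-2\rho\sum_iV(x_i)+\rho^2I .
\]
Let $\kappa:=\log(\lambda L)$ if $s=0$, and $\kappa:=0$ otherwise. With $\E$ still denoting expectation under $P$,
\begin{equation}\label{kappa}
\E[U_1(\mathsf X)]=n\,e_L^\square(P)-n\kappa,\qquad U_1(\mathsf Y)=H_\Lambda(\mathsf Y)-n\kappa .
\end{equation}

Put $U_*:=U_{N/n}(\mathsf X)$. If $N\le n$, the conditional mean of $U_1(\mathsf Y)$ given $\mathsf X$ is $U_*-(n-N)I/n^2\le U_*$. If $N>n$, it is at most $(n/N)^2U_*$, because $K_L\ge0$ and $\frac{n(n-1)}{N(N-1)}\le\frac{n^2}{N^2}$. Therefore
\[
Z\,\E_Q[U_1]\le\E[U_*]-\E\big[(1-n/N)_+U_*\big].
\]
By \eqref{stab}, $U_*\ge-CN(\log L+N/n)$ for $L\ge2$. So the last term, with its sign, is at most $C\,\E[|D|\log L+D^2/n]=o(n)$.

Next,
\[
U_*-U_1(\mathsf X)=-2\,\frac Dn\,\nu(\one_\Lambda V)+\frac{D^2}{n^2}\,I .
\]
The second term has mean $o(n)$ by \eqref{wlog}. For the first, split $K_L=f^1+(K_L-f^1)$ and apply Cauchy--Schwarz in Fourier variables:
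\[
\E[\nu(\one_\Lambda V)^2]\le C\,\E[(N+n)^2]+2n\int|q_L|\,|\hat\one_\Lambda|^2\int|q_L|\,S_L .
\]
Since $|q_L|\le\hat K_L+C$, the first integral is at most $I+Cn$. The second is bounded, by \eqref{exact}, \eqref{qR} and the convergence of $e_L^\square$. So $\E[\nu(\one_\Lambda V)^2]\le CL^{3d-s}$, and
\[
n^{-1}\E|D\,\nu(\one_\Lambda V)|=n^{-1}\,o(L^{(d+s)/2})\,L^{(3d-s)/2}=o(n).
\]
We have shown that $Z\,\E_Q[U_1]\le\E[U_1(\mathsf X)]+o(n)$. Since $(Z-1)(1+\kappa)\to0$, \eqref{kappa} and \eqref{wlog} give $\E_Q[H_\Lambda]\le n\W(P)+o(n)$.

\textbf{Step 4.} \textit{The entropy.}
Let $p_N$ be the probability under $P$ of having $N$ points in $\Lambda$. Let $\mathsf h_N$ be the entropy of the corresponding conditional law relative to $N$ independent uniform points. By the chain rule,
\[
\sum_N p_N\mathsf h_N\le\Ent(P_\Lambda|\Pi_\Lambda)\le n\,\ent(P).
\]
Adding independent uniform points does not increase this relative entropy. Keeping $n$ points out of $N$ multiplies it by at most $n/N$. This is Han's inequality \cite{Han}: for an exchangeable law, the relative entropies of the successive marginals have non-decreasing increments. By convexity,
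\[
\Ent(Q|\Bin_n)\le Z^{-1}\sum_Np_N\max(1,N/n)\min(1,n/N)\,\mathsf h_N\le n\,\ent(P).
\]
We conclude with \eqref{stirling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relax}]
Take $P_j:=P_{Q_j}$. The convergence of energy and entropy follows from \eqref{block}, Proposition~\ref{prop:block} and lower semi-continuity.

Each functional in the statement is at least $\W$, by Proposition~\ref{prop:fourier}. For $s=0$ we use here that $\Wint+\D\ge\W^\square$ when $\D<\infty$. Since $\W$ and $\Fb$ are lower semi-continuous, they lie below the regularizations. By Lemma~\ref{lem:range}, each functional equals $\W$ along the sequence $P_j$, which gives the reverse inequalities.
\end{proof}

\section{The thermodynamic limit}\label{sec:ldp}

\begin{proof}[Proof of Theorem~\ref{th:ldp}]
Let $\mathcal K$ be the set of laws on $\X$ whose intensity measure is at most $dx$. It is compact, and $i_n$ takes its values in it.

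A bound on $\Phi_1(P)$ gives a bound on $\E[\C(\square)^2]$, so the intensity passes to the limit along sub-level sets of $\W$. Hence $\W$ and $\Fb$ have compact sub-level sets. Both are finite at $P_Q$ when $Q$ is a single uniform point in $C_1$.

By the Laplace principle \cite[Theorem 1.2.3]{DE}, the first two claims follow if we prove that, for every bounded continuous function $\Psi$,
\begin{equation}\label{laplace}
-\frac1n\log\int e^{-\beta H_{\Omega_R}-n\Psi(i_n)}\,d\Bin_n\ \longrightarrow\ \min(\Fb+\Psi).
\end{equation}
By the Gibbs variational formula, the left-hand side is the minimum over $n$-point laws $\mathbb Q$ in $\Omega_R$ of
\[
\mathcal G_n(\mathbb Q):=\E_{\mathbb Q}\big[\beta n^{-1}H_{\Omega_R}+\Psi(i_n)\big]+n^{-1}\Ent(\mathbb Q|\Bin_n).
\]

\textbf{Step 1.} \textit{Upper bound.}
Fix a block $Q$ of side $L$. Put independent copies of $Q$ in those cubes of $C_L+L\Z^d$ that lie inside $\Omega_R$. The rest of $\Omega_R$ is a set $\Lambda'$ of integer volume $n'=O(R^{d-1})$. Put $n'$ independent uniform points in it. The resulting law $\mathbb Q$ has uniform intensity.

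The charges of different pieces are independent and centered, so their mean interaction is zero. If $n'\geq1$, the mean energy of $\Lambda'$ is
\[
-\frac1{n'}\iint_{\Lambda'^2}g(x-x')\le Cn'\log R=o(n).
\]
The entropy relative to $\Pi$ is the sum of the entropies of the pieces. By the law of large numbers, $i_n\to P_Q$ in probability. Thus
\[
\limsup_n\mathcal G_n(\mathbb Q)\le L^{-d}\big(\beta\,\E_Q[H_{C_L}]+\Ent(Q|\Pi_{C_L})\big)+\Psi(P_Q).
\]
Proposition~\ref{prop:block} now gives the upper bound in \eqref{laplace}.

\textbf{Step 2.} \textit{Lower bound.}
Let $\mathbb Q_n$ be laws along which $\mathcal G_n$ is bounded above. After extraction, the law of $i_n$ converges to some $\Theta$, which is concentrated on the stationary elements of $\mathcal K$. The means $\bar P_n:=\E_{\mathbb Q_n}[i_n]$ converge to $P:=\int P'\,\Theta(dP')$.

By \eqref{stab} with $\rho=1$, we have for every $b$, uniformly over $n$-point configurations,
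\begin{equation}\label{lowb}
\frac1nH_{\Omega_R}\ge\frac1n\sum_{i\ne j}f^b(x_i-x_j)-\int f^b-g^b(0)-o(1).
\end{equation}
Taking $b=1$ shows that $n^{-1}\E_{\mathbb Q_n}\int_{\R^d}\C(\square+x)^2dx$ is bounded. So $\C(\square)$ is uniformly integrable under $\bar P_n$. By Cauchy--Schwarz, the mean number of points within distance $O(1)$ of $\partial\Omega_R$ is $o(n)$. Hence $P$ has intensity $1$, and so does $\Theta$-almost every $P'$.

The normalized sum in \eqref{lowb} is at least the integral against $i_n$ of $\sum_{i\ne j}\theta(x_i)f^b(x_i-x_j)$, with $\theta$ as in \eqref{rho2}. This function is non-negative and lower semi-continuous. So $\liminf n^{-1}\E_{\mathbb Q_n}[H_{\Omega_R}]\ge\Phi_b(P)$ for all $b$, and therefore
\begin{equation}\label{lowW}
\liminf_n n^{-1}\E_{\mathbb Q_n}[H_{\Omega_R}]\ge\W(P).
\end{equation}

For fixed $r$, apply superadditivity to a grid of cubes of side $r$ and average over translations of the grid. This gives
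\[
\Ent(\mathbb Q_n|\Pi_{\Omega_R})\ge r^{-d}\int_{\{x:\,x+C_r\subset\Omega_R\}}\Ent\big((\mathbb Q_n)_{x+C_r}\,\big|\,\Pi_{x+C_r}\big)\,dx .
\]
Convexity, lower semi-continuity and \eqref{stirling} yield
\[
\liminf_n n^{-1}\Ent(\mathbb Q_n|\Bin_n)\ge r^{-d}\,\Ent(P_{C_r}|\Pi_{C_r}).
\]
Let $r\to\infty$. Since $\Fb$ commutes with mixtures,
\[
\liminf_n\mathcal G_n(\mathbb Q_n)\ge\Fb(P)+\int\Psi\,d\Theta=\int(\Fb+\Psi)\,d\Theta\ge\min(\Fb+\Psi).
\]
This proves \eqref{laplace}.

\textbf{Step 3.} \textit{Zero temperature.}
The proof of \eqref{lowW} only uses an upper bound on the mean energy per point. It gives $\liminf n^{-1}\inf H_{\Omega_R}\ge\min\W$. Conversely, apply Step 1 to the blocks that Proposition~\ref{prop:block} attaches to a minimizer of $\W$. This produces laws with uniform intensity whose mean energy per point is asymptotically at most $\min\W+\varepsilon$, for any $\varepsilon>0$. The last two claims follow.
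\end{proof}

\end{document}
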